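\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\title[Commutators and involutions of circle diffeomorphisms]
{Commutators and involutions \\ of smooth circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over a base of any positive genus, the Milnor--Wood inequality is not the only obstruction to prescribing the boundary holonomy of a smooth flat circle bundle: the criterion of Eisenbud, Hirsch and Neumann for being a product of $h$ commutators fails in class $C^2$ and higher. We calculate the commutator length of a generic element of the universal cover of $\mathrm{Diff}^\infty_+(S^1)$ to be $\lfloor (|\tau|+3)/2\rfloor$, where $\tau$ is the translation number. The same obstruction shows that four involutions are needed to write a smooth circle diffeomorphism, whereas three suffice for homeomorphisms. A generic diffeomorphism is a product of three involutions exactly when it has no fixed point.
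\end{abstract}

\maketitle

\section{Introduction}

Flat circle bundles over surfaces are governed by the Milnor--Wood inequality \cite{Milnor, Wood}. Over a closed base, every Euler number it allows is realized by an action of M\"obius transformations, so regularity plays no role in the existence problem. This article concerns bases with boundary, where the answer turns out to depend on regularity.

Let $G$ be the group of orientation-preserving $C^\infty$ diffeomorphisms of the circle, $\tilde G$ the group of their lifts to $\R$, and $\tau$ the translation number. The first question we consider is the following: Which elements of $\tilde G$ are boundary holonomies over a surface of genus $h$, that is, products of $h$ commutators? For homeomorphisms, Eisenbud, Hirsch and Neumann \cite{EHN} proved that a lift $\tilde f$ is such a product if and only if
\begin{equation}\label{eq:EHN}
\min_t\,(\tilde f(t)-t)<2h-1 \qquad\text{and}\qquad \max_t\,(\tilde f(t)-t)>1-2h .
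\end{equation}
For diffeomorphisms, Herman's linearization theorem \cite{Herman} expresses every element as a translation times a commutator, and so determines the commutator length $\cl$ in $\tilde G$ up to an additive constant. To our knowledge, whether \eqref{eq:EHN} remains sufficient in $\tilde G$ has been open.

A parallel question concerns \emph{involutions}, by which we always mean orientation-preserving maps of order two. Gill, O'Farrell and Short \cite{GOS} showed that every orientation-preserving circle homeomorphism is a product of at most three of them. (See \cite{OS} for related results on diffeomorphisms of the line.) Is the same true in $G$? We answer both questions in the negative, with real analytic examples arbitrarily close to the identity.

\begin{theorem}\label{thm:open}
Let $\epsilon>0$, and let $f_0$ be the time-one map of $\epsilon\sin(4\pi t)\,\partial_t$ on $\R/\Z$. Every diffeomorphism $f$ sufficiently $C^2$--close to $f_0$ has the following properties.
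\begin{enumerate}
\item For each $h\geq 1$, the lift of $f$ with translation number $2h-1$ satisfies \eqref{eq:EHN}, but is not a product of $h$ commutators of lifted $C^2$ diffeomorphisms.
\item The map $f$ is not a product of fewer than four $C^2$ involutions.
\end{enumerate}
\end{theorem}

At odd translation numbers this failure is in fact typical, and we obtain the exact lengths of generic elements. Residual sets are taken in the $C^\infty$ topology.

\begin{theorem}\label{thm:cl}
Every $\tilde f\neq 1$ in $\tilde G$ satisfies
\[ \cl(\tilde f)\leq \lfloor (|\tau(\tilde f)|+3)/2\rfloor . \]
Equality holds on a residual subset of $\tilde G$, which contains every $\tilde f\neq 1$ whose translation number is not an odd integer.
\end{theorem}

\noindent The lifts of diffeomorphisms with a hyperbolic fixed point that have odd translation number form an open set. By \eqref{eq:EHN}, their commutator length as homeomorphisms is one less than the value above.

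\begin{theorem}\label{thm:inv}
Every element of $G$ is a product of at most four involutions, and four is optimal. On a residual subset of $G$, an element is a product of at most three involutions if and only if it has no fixed point.
\end{theorem}

The lower bounds are the main point of the article, and are proved in Section~\ref{sec:lower}. A factorization of the forbidden length generates a group that moves an arc containing all the fixed points of $f$ through a family of disjoint arcs. Summing the distortion of cross-ratios, or the Schwarzian derivative, over this family gives identities which $f$ has to satisfy. The closest earlier results are Ghys's theorems on maximal actions of closed surface groups: in class $C^2$ they have no exceptional minimal set \cite{Ghys1}, and in class $C^3$ they are differentiably conjugate to Fuchsian actions \cite{Ghys2}. Over $3$--dimensional bases, Miyoshi \cite{Miyoshi} found circle bundles that are $C^0$--flat but not $C^3$--flat. The matching upper bounds are established in Section~\ref{sec:upper}.

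\section{Preliminaries}

\subsection{Circle diffeomorphisms and flat bundles}

We write $S^1=\R/\Z$, and $|U|$ for the length of an arc $U$. All homeomorphisms preserve orientation. The translation $t\mapsto t+1$ is denoted by $T$. We set $[a,b]=aba^{-1}b^{-1}$ and $a^g=gag^{-1}$. The group $\PSL$ acts on $S^1$ by identifying $t$ with the line of angle $\pi t$ in $\R^2$. Recall that an involution has no fixed point, and that an element of finite order in $G$ is conjugate to a rotation.

Let $\Sigma$ be a compact oriented surface of genus $h$ with one boundary component. A foliation of $\Sigma\times S^1$ transverse to the circles has a holonomy representation in $\tilde G$, which sends the boundary to a product of $h$ commutators. Since $\pi_1(\Sigma)$ is free, every such product occurs. So $\cl(\tilde f)$ is the least genus over which the boundary holonomy $\tilde f$ can be realized.

We use three standard cocycles of one-dimensional dynamics; see \cite{MS, Navas}. The first two are $N(g)=g''/g'$ and the Schwarzian derivative $S(g)=N(g)'-\frac12N(g)^2$. They satisfy
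\[ N(ga)=(N(g)\circ a)\,a'+N(a),\qquad S(ga)=a^*S(g)+S(a), \]
where $a^*S(g)=(S(g)\circ a)\,(a')^2$. The third is the cross-ratio distortion
\[ D_g(p,q)=\log\big(g'(p)g'(q)\big)-2\log\left|\frac{\sin\pi(g(p)-g(q))}{\sin\pi(p-q)}\right| . \]
It vanishes for $g\in\PSL$, and $D_{ga}(p,q)=D_g(a(p),a(q))+D_a(p,q)$. If $g$ is $C^2$, then $D_g$ extends to a $C^1$ function on $S^1\times S^1$ that vanishes on the diagonal, and $g\mapsto D_g$ is continuous from the $C^2$ to the $C^1$ topology. This is seen by writing the difference quotient of $g$ as an average of $g'$.

\subsection{Background results}

We rely on the following three theorems.

\smallskip
\noindent (A) For $h\geq1$, condition \eqref{eq:EHN} characterizes the products of $h$ commutators, both in the group of lifted homeomorphisms and in the universal cover of $\PSL$ \cite{Wood, EHN}. In particular, such a product has $|\tau|\leq 2h-1$.

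\smallskip
\noindent (B) In the group of compactly supported $C^\infty$ diffeomorphisms of an open interval, every element is a product of two commutators \cite{BIP, Tsuboi}.

\smallskip
\noindent (C) A germ of $C^\infty$ diffeomorphism of $(\R,0)$ with derivative $\lambda>1$ is $C^\infty$--conjugate to $t\mapsto\lambda t$ \cite{Sternberg}.

\section{Extremal actions and obstructions to short factorizations}\label{sec:lower}

\subsection{Extremal actions}

Let $\Gamma$ be a Fuchsian group whose quotient has one cusp, with an ideal $n$--gon $P$ as fundamental domain. We only need two cases:
\begin{itemize}
\item[(I)] $n=4h$, and $\Gamma$ is the free group of a once-punctured surface of genus $h$;
\item[(II)] $n=3$, and $\Gamma=\Z_2*\Z_2*\Z_2$ is generated by half-turns about points on the sides of $P$.
\end{itemize}
Let $\xi_1,\dots,\xi_n$ be the vertices of $P$ in cyclic order, and put $\xi=\xi_1=\xi_{n+1}$. For $1\leq i\leq n$, the side pairing $s_i$ takes $(\xi_i,\xi_{i+1})$ to $(\xi_{i^*+1},\xi_{i^*})$, and $s_{i^*}=s_i^{-1}$. The stabilizer of $\xi$ is generated by the parabolic element
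\[ c=s_{i_n}\cdots s_{i_1},\qquad i_1=1,\quad i_{j+1}=i_j^*+1, \]
in which each index occurs once. In case (I), $c=[a_1,b_1]\cdots[a_h,b_h]$ for a free basis $a_1,b_1,\dots,a_h,b_h$ of $\Gamma$. In case (II), $c=s_3s_2s_1$.

\begin{definition}
An action $\rho$ of $\Gamma$ on $S^1$ is \emph{extremal} if $\rho(c)$ has a fixed point $u$ such that the map $\phi\colon\Gamma\xi\to S^1$, $\phi(\gamma\xi)=\rho(\gamma)u$, is injective and either preserves or reverses the cyclic order. We call $\rho(c)$ the \emph{boundary map} of $\rho$.
\end{definition}

The next two lemmas are a form of the semiconjugacy theorem for maximal actions \cite{Matsumoto, BIW}. We include direct proofs.

\begin{lemma}\label{lem:extremal}
Let $2\leq r\leq\infty$, and suppose that one of the following holds.
\begin{enumerate}
\item A lift $\tilde f$ of $f$ with $|\tau(\tilde f)|=2h-1$ is a product of $h$ commutators of lifted $C^r$ diffeomorphisms.
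\item The map $f$ has a fixed point and is a product of three $C^r$ involutions.
\end{enumerate}
Then $f$ is the boundary map of an extremal $C^r$ action.
\end{lemma}

\begin{proof}
The factorization defines an action $\rho$ of a group of type (I) or (II) with $\rho(c)=f$. In both cases $f$ has a fixed point $u$. Define $\phi$ as above and put $v_i=\phi(\xi_i)$. We first show that, up to reflecting the circle, $v_1,\dots,v_n$ are distinct and in cyclic order. In case (2), any two of $v_1,v_2,v_3$ are exchanged by an involution. They are therefore distinct, which is all we need.

In case (1), we reflect if necessary so that $\tau(\tilde f)=1-2h$. The action lifts to $\tilde\rho$ with $\tilde\rho(c)=\tilde f$. Choose lifts $\tilde v_1,\dots,\tilde v_{n+1}$ with $0<\tilde v_{i+1}-\tilde v_i\leq1$, and write $\tilde v_{n+1}=\tilde v_1+W$. Let $e_i=1$ if $v_i=v_{i+1}$ and $e_i=0$ otherwise, so that $e_{i^*}=e_i$. Define integers $m_i$ by
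\[ \tilde\rho(s_i)\tilde v_i=\tilde v_{i^*+1}+m_i . \]
Then $\tilde\rho(s_i)\tilde v_{i+1}$ is the first lift of $v_{i^*}$ strictly to the right of this point, namely $\tilde v_{i^*}+m_i+1+e_i$. Applying $\tilde\rho(s_{i^*})$ gives $m_i+m_{i^*}=-1-e_i$. Following $\tilde v_1$ through the word $c$, we find
\[ \tau(\tilde f)=W+\sum_i m_i=W-2h-\frac d2,\qquad\text{where } d=\sum_i e_i . \]
If $d=n$, then $W=n$ and $\tau(\tilde f)=0$, which is excluded. Hence $W\geq d+1$. Now $\tau(\tilde f)=1-2h$ forces $d=0$ and $W=1$, as claimed.

By equivariance, $\phi$ is injective and order-preserving on the vertices of each tile $\gamma P$. Suppose this is so on the vertices of a finite connected union of tiles, and attach one more tile along a side with ends $\alpha,\beta$. The new vertices are sent, in order, into the open arc bounded by $\phi(\alpha)$ and $\phi(\beta)$ that contains no image of an old vertex. The lemma follows by induction.
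\end{proof}

From here on we abbreviate $\rho(\gamma)$ to $\gamma$ when it acts on $S^1$.

\begin{lemma}\label{lem:arcs}
Let $f$ be the boundary map of an extremal action. There is a component $I$ of $S^1\setminus\Fix(f)$ such that, with $J=S^1\setminus I$, the sets $\gamma J$ for $\gamma\in\Gamma/\langle c\rangle$ are pairwise disjoint.
\end{lemma}

\begin{proof}
We may assume that $\phi$ preserves order. For $\eta\in\Gamma\xi$, let $J_\eta$ be the intersection of the arcs $[\phi(\alpha),\phi(\beta)]$ over all positively ordered triples $(\alpha,\eta,\beta)$ in $\Gamma\xi$. This is a closed arc or a point, and $\gamma J_\eta=J_{\gamma\eta}$. As $\Gamma\xi$ is dense in the circle at infinity, the $J_\eta$ are pairwise disjoint.

Put $J=J_\xi$. Its complement $I$ is an $f$--invariant open arc, so its ends are fixed. Take $\alpha\neq\xi$ in $\Gamma\xi$. The points $c^m\alpha$ tend to $\xi$ from the two sides as $m\to\pm\infty$. Hence $I$ is the union of the arcs between the successive points $f^m\phi(\alpha)$, and $f$ has no fixed point in $I$.
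\end{proof}

\subsection{An identity for the multipliers}

\begin{proposition}\label{prop:multipliers}
Let $f$ be the boundary map of an extremal $C^2$ action, and let $p\neq q$ be fixed points of $f$. Then
\begin{equation}\label{eq:multipliers}
\log\big(f'(p)f'(q)\big)=-\sum_{\beta}D_f(\beta p,\beta q),
\end{equation}
where $\beta$ runs over the nontrivial cosets in $\Gamma/\langle c\rangle$.
\end{proposition}

\begin{proof}
The points $\beta p$ and $\beta q$ depend only on the coset $\beta\langle c\rangle$, and both lie in $\beta J$. By Lemma~\ref{lem:arcs}, the lengths of these arcs sum to at most $1$. Since $D_\gamma$ is Lipschitz and vanishes on the diagonal, the series
\[ \Phi(\gamma)=\sum_{\beta\in\Gamma/\langle c\rangle}D_\gamma(\beta p,\beta q) \]
converges absolutely for every $\gamma\in\Gamma$. The group $\Gamma$ permutes the cosets, so the cocycle rule shows that $\Phi\colon\Gamma\to\R$ is a homomorphism. As $c$ is a product of commutators or of involutions, $\Phi(c)=0$. The trivial coset contributes $\log(f'(p)f'(q))$ to this sum.
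\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The map $f_0$ has four hyperbolic fixed points, which cut the circle into arcs $I_1,\dots,I_4$ of length $1/4$. Its two sinks have derivative $e^{-4\pi\epsilon}$. Choose $\psi_j\in G$ equal to $t\mapsto 2t$ near the closure of $I_j$, and put $g_j=\psi_jf_0\psi_j^{-1}$. The field $\sin(2\pi t)\,\partial_t$ generates a subgroup of $\PSL$. Therefore $g_j$ agrees with an element of $\PSL$ on an open arc $A_j$ containing the closure of $\psi_j(I_j)$, and $D_{g_j}=0$ on $A_j\times A_j$.

A diffeomorphism $f$ near $f_0$ has four hyperbolic fixed points, near those of $f_0$. Suppose it is the boundary map of an extremal $C^2$ action. The arc $I$ of Lemma~\ref{lem:arcs} then satisfies $\psi_j(I)\subset A_j$ for some $j$. Conjugate the action by $\psi_j$, and apply \eqref{eq:multipliers} to the two sinks of $g=\psi_jf\psi_j^{-1}$. The pairs on the right lie in pairwise disjoint subarcs of $A_j$, so the right side is bounded in absolute value by the Lipschitz constant of $D_g-D_{g_j}$. This bound does not depend on the action, and tends to $0$ as $f\to f_0$. The left side tends to $-8\pi\epsilon$. So no $f$ close enough to $f_0$ is such a boundary map.

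By Lemma~\ref{lem:extremal}, this excludes the factorization in (1), as well as products of three involutions. The lift in (1) satisfies \eqref{eq:EHN} because $f$ has a hyperbolic fixed point.

Finally, $f$ is neither the identity nor an involution. If $f=\sigma_1\sigma_2$ with $\sigma_1,\sigma_2$ involutions, then $\sigma_1$ conjugates $f$ to $f^{-1}$, and so exchanges sinks and sources. But an involution preserving four points shifts them by two places in their cyclic order, and thus takes sinks to sinks.
\end{proof}

\subsection{Generic diffeomorphisms}

We next show that, for a smooth extremal action, the derivatives of the boundary map on a wandering arc are controlled by its derivatives on the rest of the circle.

\begin{proposition}\label{prop:estimate}
Let $f$ be the boundary map of an extremal $C^\infty$ action with $|N(s_i)|\leq M$ for all $i$. Let $U$ be an open arc whose images $\gamma U$, $\gamma\in\Gamma$, are pairwise disjoint. Then for every $k\geq0$, the norm $\|S(f)\|_{C^k(U)}$ is bounded by a constant that depends only on $k$, $M$, $|U|$ and an upper bound for $\|S(f)\|_{C^k(S^1\setminus U)}$.
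\end{proposition}

\begin{proof}
\textit{Step 1: distortion.} This is the classical estimate of Denjoy and Schwartz. Write $\gamma=s_{j_l}\cdots s_{j_1}$ with $l$ minimal, and put $\gamma_m=s_{j_m}\cdots s_{j_1}$. The $\gamma_m$ are distinct, and
\[ N(\gamma)=\sum_{m=0}^{l-1}\big(N(s_{j_{m+1}})\circ\gamma_m\big)\,\gamma_m' . \]
Hence $\int_U|N(\gamma)|\leq M$, and $w_\gamma=\sup_U\gamma'$ is at most $e^M|\gamma U|/|U|$. With $L=e^M/|U|$, we get
\begin{equation}\label{eq:distortion}
\sum_{\gamma\in\Gamma}w_\gamma\leq L\qquad\text{and}\qquad \sup_U|N(\gamma)|\leq ML .
\end{equation}

\textit{Step 2: a summation formula.} We claim that for each $\gamma\neq1$ there is a set $B\subset\Gamma\setminus\{1\}$ such that
\begin{equation}\label{eq:stokes}
S(\gamma)=\pm\sum_{\beta\in B}\beta^*S(f)\quad\text{on } U .
\end{equation}
Fix $t\in U$, and label each tile $\beta^{-1}P$ of the hyperbolic plane with the number $S(\beta)(t)$. The neighbors of this tile are the $(s_i\beta)^{-1}P$, and the label jumps by $\beta^*S(s_i)(t)$ across the common side. By \eqref{eq:distortion}, the jumps are absolutely summable over all sides of the tiling. Along a path transverse to the sides, they add up to the difference of the labels at its ends.

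Remove from the plane the $\Gamma$--orbit of an open horodisk at $\xi$, so small that its translates have disjoint closures and meet only the sides ending at their centers. What remains is a simply connected surface $\Omega$, which meets each side in a compact arc. Let $o$ be an interior point of $P$ on the horocycle at $\xi$, let $\ell_1$ be the horocyclic segment from $o$ to $c^{-1}o$, and put $\ell_\beta=\beta^{-1}\ell_1$. These segments make up $\partial\Omega$ and are coherently oriented. The jumps along $\ell_\beta$ add up to
\[ S(c\beta)(t)-S(\beta)(t)=\beta^*S(f)(t). \]

Join $o$ to $\gamma^{-1}o$ by a properly embedded arc $\delta\subset\Omega$ transverse to the sides. The jumps along $\delta$ add up to $S(\gamma)(t)$. This arc cuts $\Omega$ into two pieces. Let $\Omega'$ be the one not containing $\ell_1$, and let $B$ be the set of $\beta$ with $\ell_\beta\subset\Omega'$. Each side meets $\Omega'$ in finitely many compact arcs, and the oriented boundary of $\Omega'$ has opposite jumps at the two ends of each such arc. By absolute summability, the jumps along $\partial\Omega'$ add up to zero. This is \eqref{eq:stokes}.

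\textit{Step 3: higher derivatives.} Let $C$ denote constants that depend only on the data in the statement. Suppose that $0\leq j\leq k$ and that $\|N(\gamma)\|_{C^j(U)}\leq C$ for all $\gamma$. For $j=0$ this is \eqref{eq:distortion}. Differentiating $\beta''=N(\beta)\beta'$ shows that the derivatives of $\beta$ of orders $1,\dots,j+2$ are bounded on $U$ by $Cw_\beta$. For $\beta\neq1$ we have $\beta U\subset S^1\setminus U$, and therefore
\[ \|\beta^*S(f)\|_{C^j(U)}\leq Cw_\beta^2 . \]
So the series \eqref{eq:stokes} converges in $C^j(U)$, and $\|S(\gamma)\|_{C^j(U)}\leq C$ for all $\gamma$. From $N(\gamma)'=S(\gamma)+\frac12N(\gamma)^2$ we obtain $\|N(\gamma)\|_{C^{j+1}(U)}\leq C$. Continuing up to $j=k$ and taking $\gamma=c$ proves the proposition.
\end{proof}

\begin{corollary}\label{cor:meagre}
The boundary maps of extremal $C^\infty$ actions form a meagre subset of $G$.
\end{corollary}

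\begin{proof}
The diffeomorphisms with a non-hyperbolic fixed point form a nowhere dense set. Let $f$ be a boundary map outside this set. Then $S^1\setminus\Fix(f)$ has at least two components. So the arc $J$ of Lemma~\ref{lem:arcs} contains an open arc $U$ with rational ends whose images under the powers of $f$ are disjoint. By that lemma, all the arcs $\gamma U$ are disjoint. It therefore suffices to show, for fixed $U$ and integer $M$, that the set $Y$ of maps satisfying the hypotheses of Proposition~\ref{prop:estimate} is nowhere dense.

Let $g\in G$ and $k\geq2$, and let $\chi\neq0$ be a bump function supported in $U$. As $\nu\to\infty$, the diffeomorphisms
\[ g_\nu(t)=g(t)+\nu^{-k-1}\chi(t)\sin(2\pi\nu t) \]
converge to $g$ in $C^k$ and are unbounded in $C^{k+3}(U)$. Hence $\|S(g_\nu)\|_{C^k(U)}$ is unbounded, while $S(g_\nu)=S(g)$ outside $U$. By Proposition~\ref{prop:estimate}, there are arbitrarily large $\nu$ for which a $C^{k+3}$--neighborhood of $g_\nu$ misses $Y$. Since $g$ and $k$ are arbitrary, $Y$ is nowhere dense.
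\end{proof}

\section{Factorizations of optimal length}\label{sec:upper}

Call $x\in G$ a \emph{north--south map} if it has exactly two fixed points, one of which, the source $r$, has $x'(r)>1$. The other one, the sink, then attracts $S^1\setminus\{r\}$. We call $x'(r)$ the \emph{multiplier} of $x$. We say that $x$ is \emph{projective} if it is conjugate in $G$ to a hyperbolic element of $\PSL$. A projective map is a product of two involutions, and two projective maps with the same multiplier are conjugate.

\subsection{Making a north--south map projective}

The first two lemmas are familiar conjugation devices, of the kind used by Mather \cite{Mather}.

\begin{lemma}\label{lem:sink}
Let $x$ be a north--south map and $O$ a neighborhood of its sink. There is $u\in G$ supported in $O$ such that $ux$ is projective, with the same multiplier as $x$.
\end{lemma}

\begin{proof}
By (C), some projective map $x_0$ agrees with $x$ near the source. The support of $w=x_0x^{-1}$ misses the source, so $u=x^mwx^{-m}$ is supported in $O$ for large $m$. We have $ux=x^mx_0x^{-m}$.
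\end{proof}

\begin{lemma}\label{lem:chain}
Let $g\in G$, and let $U,gU,\dots,g^lU$ be pairwise disjoint arcs. If $k_0,\dots,k_l$ are supported in $U$ and $k_l\cdots k_1k_0=1$, then $\prod_jk_j^{g^j}=[K,g]$ for some $K$ supported in the union of these arcs. In particular, $\big(\prod_jk_j^{g^j}\big)g$ is conjugate to $g$. The same holds for the product over several mutually disjoint chains of arcs.
\end{lemma}

\begin{proof}
Take $K=\prod_{j<l}(k_j\cdots k_0)^{g^j}$ on each chain.
\end{proof}

The next lemma allows us to carry out the correction of Lemma~\ref{lem:sink} by conjugating a given diffeomorphism $f$.

\begin{lemma}\label{lem:model}
Let $f\in G$ have infinite order. There are an arbitrarily short closed arc $V$ and a smooth increasing embedding $x\colon V\to\operatorname{int}V$, with a fixed point $p$ attracting $V$, such that:
\begin{enumerate}
\item On $V$ we have $x(t)\neq f(t)$. If $f$ has no fixed point, we also have $x(t)\neq f^2(t)$. If $f$ has fixed points, $V$ is as close to one of them as we wish.
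\item For every extension of $x$ to a north--south map, there is $K\in G$ such that $[K,f]\,x$ is projective with the same multiplier as $x$, and the commutator of lifts $[\tilde K,\tilde f]$ is supported in the preimage of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a non-periodic point $p$ and a power $F=f^l$, $l\geq1$, such that $q=F(p)$ is very close to $p$. If the rotation number is irrational, this is possible by recurrence. If it is rational, take $l$ to be the period of the periodic points, and $p$ near an end of a component of $S^1\setminus\Fix(F)$.

By symmetry we may assume that $p<q$ in a local coordinate. Let $V=[p-\varepsilon,q+\varepsilon]$, with $\varepsilon$ so small that $F(p-\varepsilon)>p$ and, in the rational case, $F(t)>t$ on $V$. Pick non-periodic points $z_1,\dots,z_5$ just to the right of $p$, so that $p,z_1,\dots,z_5$ have distinct $f$--orbits and
\[ p<z_5<\dots<z_1<q<F(z_5)<\dots<F(z_1)<q+\varepsilon . \]
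This order allows us to choose $x$ fixing $p$, moving all other points of $V$ towards $p$, and satisfying
\[ x(q)=z_1,\qquad x(z_i)=z_{i+1},\qquad x=FxF^{-1}\text{ near }F(z_i)\qquad(1\leq i\leq4). \]
Since $V$ is short, the inequality $x\neq f^j$ in (1) is automatic when $f^j$ has no fixed point. In the remaining cases $f^j=F$, and $x(t)\leq\max(t,p)<F(t)$. This proves (1).

Now extend $x$ to a north--south map. Let $O$ be an open arc around $p$, and put $Z_i=x^iF(O)$, a neighborhood of $z_i$. Take $O$ so small that:
\begin{itemize}
\item the arcs $f^jO$ and $f^jZ_i$, for $0\leq j\leq l$ and $1\leq i\leq5$, are pairwise disjoint;
\item those with $j=0$ or $j=l$ lie in $V$;
\item $xF=Fx$ on $Z_1,\dots,Z_4$.
\end{itemize}
Let $u$ be given by Lemma~\ref{lem:sink}. Let $k_1,\dots,k_5$ be supported in $Z_1$, and put $\kappa_i=k_i^{x^{i-1}}$, which is supported in $Z_i$. Lemma~\ref{lem:chain}, applied to $f$, gives $K$ with
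\[ [K,f]=u\,(u^{-1})^F\prod_{i=1}^5\kappa_i\,(\kappa_i^{-1})^F . \]
The same formula holds for the lifts with fixed points of $K$, $u$ and the $\kappa_i$, which gives the assertion on supports. The twelve factors commute, so
\[ [K,f]\,x=\Big((u^{-1})^F\prod_i\kappa_i\Big)\Big(\prod_i(\kappa_i^{-1})^F\Big)\,ux . \]

We apply Lemma~\ref{lem:chain} to $ux$ and the two chains $FO,Z_1,\dots,Z_5$ and $FZ_1,\dots,FZ_5$, along which $ux$ acts as $x$ does. With $v=u^{xF}$, it shows that $[K,f]\,x$ is conjugate to the projective map $ux$, provided that
\[ k_5k_4k_3k_2k_1=v\qquad\text{and}\qquad k_1k_2k_3k_4k_5=1 . \]
Define $k_5$ by the second equation, and write $(A,B,C,D)=(k_4^{-1},k_3^{-1},k_2^{-1},k_1^{-1})$. The first equation becomes
\[ v=ABCDA^{-1}B^{-1}C^{-1}D^{-1}=[A,B]\,[BAC,\,DA^{-1}B^{-1}] . \]
The four entries of these commutators can be prescribed freely, so (B) provides a solution supported in $Z_1$.
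\end{proof}

\subsection{Products of involutions}

\begin{proposition}\label{prop:three}
If $f\in G$ has no fixed point, then $f$ is a product of three involutions.
\end{proposition}

\begin{proof}
It suffices to find an involution $\sigma$ and a conjugate $f_1$ of $f$ such that $f_1\sigma$ is projective. If $f$ has finite order, take $f_1$ to be a rotation, and $\sigma\in\PSL$ a half-turn about a point far from its center.

Otherwise take $V$ and $x$ from Lemma~\ref{lem:model}. Let $E$ be a closed arc slightly larger than $f^{-1}V$, and $E'$ the closure of its complement. As $V$ is short, $fE$ and $f^{-1}E$ lie in the interior of $E'$. Choose a diffeomorphism $\varphi\colon E'\to E$ that
\begin{itemize}
\item agrees near the ends of $E'$ with some involution exchanging $E$ and $E'$;
\item equals $f^{-1}x$ on $V$;
\item has derivative less than the minima of $f'$ and $(f^{-1})'$ on $fE\cup f^{-1}E$, outside a very small neighborhood $V'$ of $V$.
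\end{itemize}
Then $\varphi$ and $\varphi^{-1}$ together define a smooth involution $\sigma$, and $f\sigma$ extends $x$.

The fixed points of $f\sigma$ correspond to the zeros of $\varphi-f^{-1}$ on $fE$ and to the zeros of $\varphi-f$ on $f^{-1}E$. Each of these functions is positive at the left end of its domain and negative at the right end. In $V'$, the first vanishes only at $p$, and the second does not vanish, by Lemma~\ref{lem:model}(1). At $p$, and at every zero outside $V'$, the sign changes from positive to negative. So each function has exactly one zero. The zero $t$ of the second gives the fixed point $f(t)$, where $f\sigma$ has derivative $f'(t)/\varphi'(t)>1$.

Thus $f\sigma$ is a north--south map. By Lemma~\ref{lem:model}(2), $[K,f]f\sigma=f^K\sigma$ is projective for some $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Suppose that $f$ has a fixed point, say $0$, and let $\tilde f$ be the lift fixing $0$. Put $\mu=\max(\tilde f,\tilde f^{-1})$. Since $\mu(0)=0$ and $\mu(1/2)<1$, there is a diffeomorphism $\tilde\sigma\colon[0,1/2]\to[1/2,1]$ which equals $t+1/2$ near the ends and satisfies $\tilde\sigma>\mu$. Extend it to an element of $\tilde G$ with $\tilde\sigma^2=T$. The inequality $\tilde\sigma>\mu$ persists on $[1/2,1]$, and gives
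\[ \tilde\sigma-1=\tilde\sigma^{-1}<\tilde f^{-1}<\tilde\sigma . \]
So $f\sigma$ has no fixed point. By Proposition~\ref{prop:three}, every element of $G$ is thus a product of at most four involutions. Theorem~\ref{thm:open} shows that four is optimal.

It remains to show that a generic $f$ with a fixed point is not a product of at most three involutions. Generically, the fixed points are hyperbolic and the product of the derivatives at them is not $1$. Then $f$ is not conjugate to $f^{-1}$, so it is not a product of at most two involutions. Products of three are excluded by Lemma~\ref{lem:extremal} and Corollary~\ref{cor:meagre}.
\end{proof}

\subsection{Products of commutators}

For a north--south map $x$, we now write $\tilde x$ for the lift that has fixed points.

\begin{proposition}\label{prop:two}
Let $f\in G$ have infinite order, let $\tilde f$ be a lift with $|\tau(\tilde f)|<1$, and let $\lambda>1$. Then $\tilde f=\tilde x\tilde y^{-1}$ for some projective maps $x$ and $y$ of multiplier $\lambda$.
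\end{proposition}

\begin{proof}
Take $V$ and $x$ from Lemma~\ref{lem:model}, and lift them to $\R$. If $f$ has no fixed point, then $|\tilde f(t)-t|<1$ for all $t$. Otherwise $V$ is close to a fixed point of $\tilde f$. In either case we may assume that $V\cup\tilde f^{-1}V\subset(r-1,r)$ for some $r$ with $\tilde f(r)\neq r$.

Prolong the graph of $x$ horizontally in both directions, up to the lines $t=r-1$ and $t=r$. Repeat this curve periodically under $(1,1)$, and join consecutive copies by vertical segments. In one period, the resulting staircase crosses the diagonal twice: at $p$ and on the vertical segment. By Lemma~\ref{lem:model}(1), it also crosses the graph of $\tilde f$ exactly twice: on a horizontal segment and on the vertical segment. These four points are distinct, and none of them is a corner.

Tilt the segments slightly and round off the corners, without changing the curve over $V$. This gives the graph of an element $\tilde x\in\tilde G$ such that $x$ and $y=f^{-1}x$ are north--south maps and $\tilde x=\tilde f\tilde y$. By adjusting the slope at the two crossings on the steep part, we give both maps the multiplier $\lambda$.

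The sink of $y$ lies outside $V$ and is not fixed by $x$. We use Lemma~\ref{lem:sink} to make $y$ projective by a change in a very small neighborhood of this sink. After this change, $x=fy$ is still a north--south map of multiplier $\lambda$, and is unchanged on $V$. Lemma~\ref{lem:model}(2) now gives $K$ such that $[K,f]\,x=f^Ky$ is projective of multiplier $\lambda$. Its lift $[\tilde K,\tilde f]\,\tilde x=\tilde f^{\tilde K}\tilde y$ fixes the lifts of the source of $x$. Hence $\tilde f^{\tilde K}$, and therefore $\tilde f$, has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cl}]
The number $h=\lfloor(|\tau(\tilde f)|+3)/2\rfloor$ is the least integer with $|\tau(\tilde f)|<2h-1$. We first write $\tilde f$ as a product of $h$ commutators. If $f$ has finite order, then $\tilde f$ is conjugate to a translation, and (A) applies. Otherwise write $\tilde f=T^m\tilde f_1$, with $|m|\leq2h-2$ and $|\tau(\tilde f_1)|<1$.

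There are hyperbolic elements $a,b\in\PSL$ with equal multipliers such that $T^m\tilde a\tilde b^{-1}$ is a product of $h-1$ commutators. Indeed, for $m=0$ take $a=b$. For $m\neq0$, take $a$ and $b^{-1}$ to be the holonomies of two boundary geodesics of equal length in a hyperbolic pair of pants. Then $\tilde a\tilde b^{-1}=T^{\pm1}\tilde z$ with $z$ hyperbolic. Exchanging $a$ and $b$ if necessary, we make the sign opposite to that of $m$. Now $|m\pm1|\leq2h-3$ and $\tilde z$ moves points in both directions, so (A) applies to $T^{m\pm1}\tilde z$ with $h-1$ in place of $h$.

By Proposition~\ref{prop:two}, $\tilde f_1$ is conjugate to $\tilde a\tilde y^{-1}$, where $y$ is conjugate to $b$. Hence $\tilde f$ is conjugate to
\[ \big(T^m\tilde a\tilde b^{-1}\big)\big(\tilde b\,\tilde y^{-1}\big). \]
The second factor is a commutator, so $\cl(\tilde f)\leq h$.

Conversely, suppose that $\tilde f\neq1$ and $\cl(\tilde f)=h'<h$. By (A) and the minimality of $h$, we have $|\tau(\tilde f)|=2h'-1$. So the translation number is odd, and by Lemma~\ref{lem:extremal}, $f$ is the boundary map of an extremal $C^\infty$ action. By Corollary~\ref{cor:meagre}, such lifts form a meagre subset of $\tilde G$.
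\end{proof}

\begin{remark}
The exceptional sets in Theorems~\ref{thm:cl} and~\ref{thm:inv} are not empty. A projective map is a product of two involutions, and by (A) its lift with translation number $2h-1$ has commutator length $h$. A generic north--south map is topologically conjugate to it, but requires four involutions, and its corresponding lift has commutator length $h+1$. So neither length is invariant under topological conjugacy. Propositions~\ref{prop:multipliers} and~\ref{prop:estimate} give necessary conditions for being the boundary map of a smooth extremal action; we do not have a complete description of these maps.
\end{remark}

\end{document}
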